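\documentclass[12pt]{amsbook}
\usepackage{amssymb,fullpage}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\GG}{\mathbf G}
\newcommand{\TT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\twohat}{{}^{\wedge}_2}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Formality of cochains on\\ classifying spaces of finite groups}
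\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when the mod $p$ cochains on the classifying space of a finite
group are formal as an $A_\infty$ algebra. For $p$ odd, this happens
only if $p$ does not divide the group order. For $p=2$, we prove
formality for families of linear, unitary and symplectic groups of
every rank. We settle the question for all finite simple groups
except $PSU(3,4)$.
\end{abstract}

\maketitle

\chapter*{Preface}

In his study of groups of tame representation type, Benson~\cite{Be}
found three families of $2$-fusion systems, on semidihedral and
generalised quaternion groups, for which the cochain algebra $C^*BG$ is
formal. He left open the problem of finding necessary and sufficient
conditions for formality.

We solve this problem at odd primes, see Theorem~\ref{th:odd}. At the
prime two, we show that his three families are the first members of
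infinite series, see Theorem~\ref{th:classical}. We then determine which
simple groups have formal cochains, see Theorem~\ref{th:simple}.

At the prime two the answer remains incomplete in two respects. We have
no criterion covering all finite groups, and the simple group $PSU(3,4)$
is left undecided.

\chapter{Introduction and background}

\section{Motivation}

Let $G$ be a finite group and $\kk$ a field of characteristic $p$. If
$C^*BG$ is formal, then the ring $H^*BG$ alone determines the chains on
$\Omega BG^\wedge_p$ as a DG algebra. It also determines the singularity
and cosingularity categories of $C^*BG$.

Benson~\cite[Chapters 3--5]{Be} proved formality for $p=2$ when the
Sylow subgroups are elementary abelian, and when $G$ has the fusion
system of $SL(2,q)$, $GL(2,q)$ or $SL(3,q)$ with $q\equiv3\pmod4$. His
proofs in the last three cases depend on Erdmann's presentations of tame
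blocks, and so do not extend to higher rank. He also showed that a
non-trivial $p$-group has formal cochains only if it is an elementary
abelian $2$-group. Cyclic Sylow subgroups were treated by Benson and
Greenlees~\cite{BG1}. For compact Lie groups see~\cite{BG2,Ho}, and for
pro-$p$ groups see P\'al and Quick~\cite{PQ}.

\section{Summary of results}

\begin{theorem}\label{th:odd}
Let $p$ be odd. Then $C^*BG$ is formal if and only if $p$ does not
divide $|G|$. More generally, if $\cF$ is a saturated fusion system on a
non-trivial $p$-group, then $C^*B\cF$ is not formal.
\end{theorem}

In particular, this applies to every block of positive defect at an odd
prime.

\begin{theorem}\label{th:classical}
Let $p=2$. For all $n\ge1$, the algebra $C^*BG$ is formal when $G$ is
\begin{enumerate}
\item[\rm(i)] $GL(n,q)$ or $SL(n,q)$ with $q\equiv3\pmod4$,
\item[\rm(ii)] $SU(n,q)$ with $q\equiv1\pmod4$, or
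\item[\rm(iii)] $Sp(2n,q)$ with $q$ odd.
\end{enumerate}
\end{theorem}

The rings $H_*\Omega BG\twohat$ for these groups are given in
Corollary~\ref{co:loops}. Theorem~\ref{th:Lie} is a converse for
quasisimple groups of Lie type in odd characteristic.

\begin{theorem}\label{th:simple}
Let $p=2$, and let $G$ be a non-abelian finite simple group other than
$PSU(3,4)$. Then $C^*BG$ is formal if and only if one of the following
holds.
\begin{enumerate}
\item[\rm(i)] The Sylow $2$-subgroups of $G$ are elementary abelian.
\item[\rm(ii)] $G\cong PSL(n,q)$ with $n$ odd and $q\equiv3\pmod4$.
\item[\rm(iii)] $G\cong PSU(n,q)$ with $n$ odd and $q\equiv1\pmod4$.
\item[\rm(iv)] $G\cong M_{11}$.
\end{enumerate}
\end{theorem}

Only this last theorem uses the classification of finite simple groups.

\section{Notation and conventions}

Cochains have coefficients in $\kk$. Degrees are cohomological, except
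in loop space homology. Rings and modules are graded, and localisation
means inverting homogeneous elements. A \emph{graded field} is a graded
commutative ring whose non-zero homogeneous elements are invertible.

All $A_\infty$ algebras and morphisms are strictly unital, and
Hochschild cochains are normalised. A DG algebra is \emph{formal} if it
is quasi-isomorphic to its cohomology ring. The quasi-isomorphism may
then be taken to induce the identity. Formality is preserved by
extension of the field.

For fusion systems we follow~\cite{BLO}. We write $B\cF$ for the
$p$-completed classifying space, so that $C^*B\cF\simeq C^*BG$ when
$\cF$ is the fusion system of $G$.

\chapter{Centralisers and the odd primary case}

\section{Introduction}

In this chapter we prove the following, for all primes $p$, and deduce
Theorem~\ref{th:odd}.

\begin{theorem}\label{th:obstruction}
Let $\cF$ be a saturated fusion system on a $p$-group $S$. Let $E\le S$
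be a fully centralised elementary abelian subgroup, set $P=C_S(E)$, and
suppose that $C_\cF(E)$ is the fusion system of $P$. If $C^*B\cF$ is
formal, then either $P=1$, or $p=2$ and $P$ is elementary abelian.
\end{theorem}

For a finite group, the hypothesis says that $C_G(E)$ is $p$-nilpotent.
This condition comes from the theory of the nucleus~\cite{BCR,Be95}. The
guiding idea, that $C^*BG$ should be non-singular away from the nucleus,
is due to Benson and Greenlees~\cite{BG3}. We prove directly the version
that we need.

For the next two sections we keep the hypotheses on $\cF$ and $E$, and
write
\[ A=C^*B\cF,\qquad B=C^*BP,\qquad H=H^*A,\qquad H'=H^*B. \]
Let $L$ be the graded field of fractions of the polynomial ring
$H^*BE/\sqrt0$. Let $\fq$ and $\fp$ be the kernels of $H'\to L$ and
$H\to L$, with graded residue fields $\kappa'$ and $\kappa$.

\section{Restriction to a centraliser}

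\begin{proposition}\label{pr:etale}
The map $H_\fp\to H'_\fq$ is faithfully flat, and
$H'_\fq\otimes_H\kappa=\kappa'$.
\end{proposition}
\begin{proof}
Let $X$ be a characteristic biset for $\cF$, as constructed
in~\cite[Proposition~5.5]{BLO}. For a group we may take $X=G$. Thus $X$
is an $\cF\times\cF$-stable $S\times S$-set with $|X|/|S|$ prime to $p$,
whose stabilisers have the form
$\Delta(Q,\phi)=\{(y,\phi y)\mid y\in Q\}$ with $\phi$ in $\cF$. The sum
over its orbits of the maps $\mathrm{tr}_Q^S\phi^*$ is an $H$-linear map
$H^*BS\to H$. Precomposing with $\mathrm{tr}_P^S$ gives an $H$-linear map
$\tau\colon H'\to H$. By the Mackey formula, $\tau$ followed by
restriction to $P$ is the sum of the maps $\mathrm{tr}_Q^P\phi^*$ over
the $P\times P$-orbits of $X$.

Write $\Delta E=\Delta(E,\mathrm{id})$. We claim that the integer
$c=|X^{\Delta E}|/|P|$ is prime to $p$. By stability, the number of fixed
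points of $E\times1$ on $X/(1\times S)$ is
\[ \sum_\phi |X^{\Delta E}|/|C_S(\phi E)|, \]
where $\phi$ runs over $\Hom_\cF(E,S)$ modulo conjugation in $S$. This
number is prime to $p$. Each term is a multiple of $c$ because $E$ is
fully centralised, and the claim follows.

The subgroup $\Delta E$ is central in $P\times P$. If a subgroup $D$ does
not contain it, choose a linear character of $D\cdot\Delta E$ that is
trivial on $D$ but not on $\Delta E$, and induce to $P\times P$. The
Euler class of the induced representation is zero on $D$ and
non-nilpotent on $\Delta E$. Multiplying such classes, we obtain an
element of even degree
\[ \xi=\sum_j a_j\otimes b_j\in H'\otimes H'=H^*B(P\times P) \]
that is non-nilpotent on $\Delta E$, and zero on every stabiliser for the
$P\times P$-set $X$ that does not contain $\Delta E$.

Let $\mu$ be the multiplication of $H'$. For
$\zeta=\sum_l c_l\otimes d_l$ and $y\in H'$, set
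\[ \Phi_\zeta(y)=\sum_l c_l\,\tau(d_ly)
=\sum_{\text{orbits}}
\mathrm{tr}_Q^P\bigl(\zeta|_{\Delta(Q,\phi)}\cdot\phi^*y\bigr). \]
If $\zeta$ is a multiple of $\xi$, only the orbits in $X^{\Delta E}$
contribute. For these, $\phi$ is the identity on $E$, so it is
conjugation by an element of $P$, and the contribution is
$|P:Q|\,\mu(\zeta)y$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_{\xi\eta}(y)=c\,\mu(\xi\eta)\,y\qquad(\eta\in H'\otimes H').
\end{equation}
Set $u=c\,\mu(\xi)$, so that $u\notin\fq$. Taking $\eta=1$ shows that
multiplication by $u$ on $H'$ factors through a free $H$-module. Hence
$H'[u^{-1}]$ is a sequential colimit of free modules, and is flat. So the
local homomorphism $H_\fp\to H'_\fq$ is faithfully flat.

Now suppose that $\mu(\eta)=0$, and set $\zeta=\xi\eta$.
By~\eqref{eq:Phi} we have $\Phi_\zeta=0$, so in $H'\otimes_HH'$ we have
\[ \zeta\,(1\otimes u)=\sum_{l,j}c_l\otimes a_j\tau(b_jd_l)
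=\sum_j(-1)^{|a_j||b_j|}\Phi_\zeta(b_j)\otimes a_j=0. \]
Thus $c\,\xi(1\otimes u^{-1})$ is a separability element for $H'_\fq$
over $H_\fp$. It follows that every module $M$ over
$F=H'_\fq\otimes_H\kappa$ is a summand of the free module
$F\otimes_\kappa M$. Since $F$ is local, it is equal to its residue field
$\kappa'$.
\end{proof}

\section{Formality and regularity}

A map in a derived category is a \emph{ghost} if it is zero in
cohomology. The following is an instance of the usual ghost lemma.

\begin{lemma}\label{le:ghost}
Any composite of $|P|$ ghosts between DG $B$-modules is zero.
\end{lemma}
\begin{proof}
As a $B\otimes B$-module, $B$ is the complex of cochains on $P\times P$
with coefficients in the permutation module $\kk P$. This module has a
filtration of length $|P|$ with trivial quotients. So every DG module
$M\simeq B\otimes^{\mathbf L}_BM$ is built in $|P|$ steps from the free
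module $B\otimes_\kk M$. A ghost out of a free module is zero, and the
lemma follows by induction on the number of steps.
\end{proof}

\begin{proposition}\label{pr:flatdim}
If $A$ is formal then $\kappa'$ has finite flat dimension over $H'$.
\end{proposition}
\begin{proof}
Use formality to identify DG modules over $H$ and over $A$, compatibly
with cohomology and with the derived tensor product of a right and a left
module. Let $N$ be an $H$-module, with syzygies $N=N_0,N_1,\dots$, and
set $l=|P|$. The connecting maps $N_i\to\Sigma N_{i+1}$ are ghosts. Let
$g\colon N\to\Sigma^lN_l$ be their composite.

Since $A\to B$ is a map of $E_\infty$ algebras, we may form the
$A$-algebra $B_\fq$. By flatness,
$H^*(B_\fq\otimes^{\mathbf L}_AM)=H'_\fq\otimes_HH^*M$ for all $M$. So
$B_\fq\otimes^{\mathbf L}_Ag$ is a composite of $l$ ghosts, and is zero.
Hence $B_\fq\otimes^{\mathbf L}_A(\kappa\otimes^{\mathbf L}_Ag)=0$. The
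source and target of $\kappa\otimes^{\mathbf L}_Ag$ are $\fp$-local, so
by faithful flatness this map is a ghost.

On the other hand, computing over $H$, its effect in cohomology has as a
direct summand the injective map
$\Tor_l^H(\kappa,N)\to\kappa\otimes_HN_l$. So $\Tor^H_l(\kappa,N)=0$ for
all $N$. Now tensor a finite flat resolution of $\kappa$ with $H'_\fq$,
and use Proposition~\ref{pr:etale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:obstruction}]
The ring $L\otimes_\kk\kappa'$ is a localisation of a polynomial ring
over $\kappa'$, so it has finite global dimension. By
Proposition~\ref{pr:flatdim}, $L$ therefore has finite flat dimension
over $L\otimes_\kk H'$, where $H'$ acts by restriction to $E$.

We use translation by a central subgroup, as in Broto and Henn~\cite{BH}.
The automorphism $(e,y)\mapsto(e,ey)$ of $E\times P$ induces an
$L$-algebra automorphism of $L\otimes H'$. It carries the module just
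described to $L\otimes\kk$, on which $H'$ acts through the augmentation.
It follows that $\Tor^{H'}_j(\kk,\kk)=0$ for all large $j$.

If $p=2$ then $H'$ is a polynomial ring, and so $P$ is elementary abelian
by~\cite[Corollary~6.6]{BC}. If $p$ is odd, a non-zero element
$y\in H^1BP$ would make $\Lambda(y)$ a retract of $H'$, giving non-zero
$\Tor$ in every degree. So $H^1BP=0$, and $P=1$.
\end{proof}

\section{Consequences}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
If $p$ does not divide $|G|$ then $C^*BG\simeq\kk$. So let $\cF$ be a
saturated fusion system on $S\ne1$. Choose a fully centralised elementary
abelian subgroup $E$ of largest rank. Every element of order $p$ in
$P=C_S(E)$ lies in $E$.

For $p$ odd, a $p'$-automorphism of a $p$-group that fixes all elements
of order $p$ is trivial~\cite[Theorem~5.3.10]{Go}. So in the saturated
fusion system $C_\cF(E)$, the automorphism group of every subgroup
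containing $E$ is a $p$-group. This includes all the centric subgroups.
By Alperin's fusion theorem, $C_\cF(E)$ is the fusion system of $P$.
Since $P\ne1$, Theorem~\ref{th:obstruction} shows that $C^*B\cF$ is not
formal.
\end{proof}

From now on, $p=2$.

\begin{definition}
An elementary abelian $2$-subgroup $E$ of $G$ is \emph{obstructing} if
$C_G(E)$ is $2$-nilpotent and contains an element of order four.
\end{definition}

\begin{corollary}\label{co:obstructing}
If $G$ has an obstructing subgroup then $C^*BG$ is not formal.\qed
\end{corollary}

\chapter{The classical case}

\section{Introduction}

In this chapter we prove Theorem~\ref{th:classical}. It suffices to take
$\kk=\bF_2$, so there are no signs. We attach a polynomial to the first
non-zero higher multiplication, and show that the multiplication can be
removed if the polynomial is a square. This property can be tested by
restriction to subgroups. For $GL(n,q)$, the test has to be carried out
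linearly over the ring of Chern classes.

\section{A criterion for formality}

Let $R$ be a polynomial ring on generators of even degree, possibly
$R=\kk$. Let $A$ be a DG $R$-algebra with cohomology
\begin{equation}\label{eq:H}
H=R[z_1,\dots,z_m,e_1,\dots,e_n]/(e_1^2+g_1,\dots,e_n^2+g_n),
\end{equation}
where $g_j\in R$, $|z_i|$ is even, and $|e_j|$ is odd. Since $H$ is free
over $R$, Kadeishvili's construction gives an $R$-linear minimal model
$(H,m_2,m_3,\dots)$. We say that $A$ is \emph{formal over $R$} if it is
quasi-isomorphic to its cohomology as a DG $R$-algebra.

Set $\Gamma=\Lambda(\hat z_1,\dots,\hat z_m)\otimes
\kk[\hat e_1,\dots,\hat e_n]$, with $|\hat z_i|=1-|z_i|$ and
$|\hat e_j|=1-|e_j|$, and
\[ \varepsilon=\sum z_i\hat z_i+\sum e_j\hat e_j\in H\otimes\Gamma. \]
If $H'$ is a commutative $H$-algebra, we define a map on $R$-linear
Hochschild cochains by
\[ \theta\colon C^*_R(H,H')\to H'\otimes\Gamma,\qquad
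\theta(f)=f(\varepsilon,\dots,\varepsilon). \]
The same construction gives the disc potential in Floer theory.

The map $\theta$ takes cup products to products. It also kills
coboundaries: in $(\delta f)(\varepsilon,\dots,\varepsilon)$ the two
outer terms cancel, and the inner terms vanish because
$\varepsilon^2\in R\otimes\Gamma$. Finally, it induces an isomorphism
\begin{equation}\label{eq:HH}
H\!H^*_R(H,H')\cong H'\otimes\Gamma.
\end{equation}
Indeed, $H\otimes_RH'$ is polynomial over $H'$ on the
$z_i\otimes1+1\otimes z_i$ and exterior on the $e_j\otimes1+1\otimes e_j$.
So the left side of~\eqref{eq:HH} is exterior on the derivations
$\partial/\partial z_i$ and polynomial on the $\partial/\partial e_j$.
These are sent to $\hat z_i$ and $\hat e_j$.

\begin{lemma}\label{le:square}
Suppose that for every $N\ge3$, and every $R$-linear minimal model of $A$
with $m_i=0$ for $2<i<N$, the element $\theta(m_N)$ is a square in
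$H\otimes\Gamma$. Then $A$ is formal over $R$.
\end{lemma}
\begin{proof}
In such a model, $m_N$ is a Hochschild cocycle. If $\theta(m_N)=0$, set
$F=0$. Otherwise $N$ is even, and by~\eqref{eq:HH} there is a cocycle $F$
of arity $N/2$ and degree $1-N/2$ with $\theta(F)^2=\theta(m_N)$. In
either case $m_N+F\cup F=\delta F'$ for some $F'$.

Let $f$ have components $f_1=\mathrm{id}$, $F$ and $F'$, and no others.
There is a unique $A_\infty$ structure $m'$ on $H$ making $f$ a morphism
from $m$ to $m'$. Inductively, for $2<i\le N$ the morphism equation reads
\[ m'_i=m_i+\delta f_{i-1}+\sum_{\substack{a+b=i\\a,b\ge2}}f_a\cup f_b, \]
and this is zero. So we may repeat the process with $N+1$. The morphism
used at stage $N$ agrees with the identity in arities below $N/2$, so the
infinite composite converges to an isomorphism with $(H,m_2)$.
\end{proof}

For other criteria transferring formality along a map, see
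Emprin~\cite{Em} and the references there.

\begin{proposition}\label{pr:descent}
Let $A\to A'$ be a map of DG $R$-algebras inducing an inclusion
$H\subseteq H'$, where $H'$ is commutative and $A'$ is formal over $R$.
Suppose that whenever $h\in H'$ has odd degree and $h^2\in H$, the
element $h^2$ is a square in $H$. Then $A$ is formal over $R$.
\end{proposition}
\begin{proof}
Take a minimal model as in Lemma~\ref{le:square}. There is an $R$-linear
$A_\infty$ morphism $f$ from it to $H'$, with $f_1$ the inclusion. The
equation in arity $N$ is
\[ m_N=\delta f_{N-1}+\sum_{\substack{a+b=N\\a,b\ge2}}f_a\cup f_b. \]
Applying $\theta$, the terms with $a\ne b$ cancel in pairs. So
$\theta(m_N)$ is zero for $N$ odd, and is $\theta(f_{N/2})^2$ for $N$
even. In the latter case it equals $\sum_\alpha h_\alpha^2\hat e^{2\alpha}$,
where $h_\alpha$ is the coefficient of the monomial $\hat e^\alpha$ in
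$\theta(f_{N/2})$. Since $\theta(f_{N/2})$ has degree one, $h_\alpha$ has
odd degree. So each $h_\alpha^2$ is a square in $H$, and
Lemma~\ref{le:square} applies.
\end{proof}

\section{$E_2$ algebras and Chern classes}

We work in the $\infty$-category of $E_2$ algebras over $\kk$, and write
$[R,B]$ for the set of homotopy classes of maps. A map $R\to B$ induces a
monoidal functor on module categories. Its right adjoint is lax monoidal,
and so makes $B$ an associative algebra in $R$-modules. For $R$ a
polynomial ring with zero differential, this may be rectified to a DG
$R$-algebra. The construction is functorial in $B$, and is compatible
with restriction of scalars and tensor products over $\kk$. See
\cite[Sections 4.1.8, 4.8.5 and 7.1]{Lu}.

The method of even cells in the next lemma is well known, see
\cite{ABM,Wa}. For part~(i), see also Horel~\cite{Ho}.

\begin{lemma}\label{le:E2}
Let $R=\kk[y_1,\dots,y_r]$ with each $|y_i|$ even, and let $B\to B'$ be a
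map of $E_2$ algebras whose cohomology lies in even degrees.
\begin{enumerate}
\item[\rm(i)] Every ring homomorphism $R\to H^*B$ is induced by an $E_2$
map.
\item[\rm(ii)] If $H^*B\to H^*B'$ is injective, so is $[R,B]\to[R,B']$.
\item[\rm(iii)] If a group $W$ acts on $B'$, the map $B\to B'$ is
invariant up to homotopy, and it identifies $H^*B$ with $(H^*B')^W$, then
$[R,B]=[R,B']^W$.
\item[\rm(iv)] If $|y|=2$ and $D$ is any $E_2$ algebra with
$H^1D=H^2D=0$, then $[\kk[y],D]$ has just one element.
\end{enumerate}
\end{lemma}
\begin{proof}
First give the $y_i$ degree zero, and grade $R$ by weights
$\alpha\in\mathbb N^r$. The homology of its double bar construction is a
divided power algebra on $r$ classes of homological degree two. This
homology, shifted by two, indexes a minimal $E_2$ cell
structure~\cite[Theorems 11.21 and 13.7]{GKRW}. So there is one cell for
each $\alpha\ne0$, of dimension $2\sum\alpha_i-2$. Shifting weight
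$\alpha$ by $\sum\alpha_i|y_i|$ is symmetric monoidal. So with its given
grading, $R$ is the colimit of algebras $\kk=R^{(0)}\to R^{(1)}\to\cdots$,
where the cell indexed by $\alpha$ is attached at stage $\sum\alpha_i$,
and has even degree $2+\sum\alpha_i(|y_i|-2)$. The algebra $R^{(1)}$ is
free on the $y_i$.

Let $V_j$ be the span of the cells at stage $j$. We have natural fibre
sequences
\[ \Map(R^{(j)},B)\to\Map(R^{(j-1)},B)\to\Map_\kk(\Sigma^{-1}V_j,B). \]
The last space is connected, with homotopy only in odd degrees. By
induction, $\Map(R^{(j)},B)$ has no odd homotopy groups, and
$[R^{(j)},B]\to[R^{(j-1)},B]$ is onto, each fibre being a torsor for the
group of degree preserving maps $V_j\to H^*B$. The Milnor sequence gives
$[R,B]=\lim[R^{(j)},B]$.

Parts (i) and (ii) follow by induction on $j$. For (iii), suppose that an
invariant class has been lifted on $R^{(j-1)}$, and extend the lift
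arbitrarily to $R^{(j)}$. It differs from the given class by a unique map
$V_j\to H^*B'$. This map is $W$-invariant, so it lands in $H^*B$, and we
use it to correct the extension.

In (iv), all cells have degree two. The fibre sequences for $D$ show
inductively that each $\Map(R^{(j)},D)$ is simply connected, so the limit
is connected.
\end{proof}

For the rest of this section and the next, $q\equiv3\pmod4$. Set
\[ A_n=C^*BGL(n,q),\qquad H_n=H^*A_n,\qquad B_n=C^*BGL(n,\bar\bF_q). \]
We use the following results of Quillen~\cite{Q72}. Restriction to the
diagonal matrices identifies $H^*B_n$ with
\[ R_n=\kk[x_1,\dots,x_n]^{\Sigma_n}=\kk[c_1,\dots,c_n],\qquad|x_i|=2, \]
and embeds $H_n$ in $\kk[t_1,\dots,t_n]^{\Sigma_n}$, where $|t_i|=1$ and
$x_i=t_i^2$. The ring $H_n$ is free over $R_n$ on the square free
monomials in the classes $e_1,\dots,e_n$, where $e_j$ is the orbit sum of
$t_1^2\cdots t_{j-1}^2t_j$. Writing $c_0=1$ and $c_i=0$ for $i>n$, we have
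\begin{equation}\label{eq:Quillen}
e_j^2=\sum_{a=0}^{j-1}c_ac_{2j-1-a}.
\end{equation}
Thus $H_n$ has the form~\eqref{eq:H} over $R_n$.

\begin{proposition}\label{pr:linear}
Each $A_n$ may be made into a DG $R_n$-algebra, by means of an $E_2$ map
$R_n\to A_n$ inducing the above inclusion, so that restriction to block
diagonal matrices
$A_n\to A_{n_1}\otimes\dots\otimes A_{n_s}$ is a map of $R_n$-algebras.
Here $R_n$ acts on the target through its inclusion in
$R_{n_1}\otimes\dots\otimes R_{n_s}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:E2}\,(i), choose an equivalence $R_1\to B_1$. The
composite $R_n\to R_1^{\otimes n}\to B_1^{\otimes n}$ is
$\Sigma_n$-invariant, so by (iii) it lifts to $B_n$. The two resulting
maps from $R_n$ to $B_{n_1}\otimes\dots\otimes B_{n_s}$ agree in
$B_1^{\otimes n}$, so by (ii) they are homotopic. Now restrict to the
finite groups.
\end{proof}

\section{General linear groups}

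\begin{lemma}\label{le:monomial}
The ring $H_n$ is spanned by the monomial symmetric polynomials in
$t_1,\dots,t_n$ whose partitions have no repeated odd part. For $n\ge2$
we have
\[ H_n=\kk[t_1,\dots,t_n]^{\Sigma_n}\cap(H_2\otimes\kk[t_3,\dots,t_n]). \]
\end{lemma}
\begin{proof}
The case $n=1$ is clear. The ring $H_2$ is generated by $t_1+t_2$,
$(t_1+t_2)t_1t_2$ and $t_1^2t_2^2$. So it is the sum of $\kk[t_1^2t_2^2]$
and the symmetric polynomials divisible by $t_1+t_2$, as required. It
follows that for general $n$ the displayed intersection has the stated
basis. It contains $H_n$, and the two have the same Poincar\'e series by
the $q$-binomial theorem:
\[ \prod_{j\ge0}\frac{1+zu^{2j+1}}{1-zu^{2j}}
=\sum_{n\ge0}z^n\prod_{i=1}^n\frac{1+u^{2i-1}}{1-u^{2i}}.\qedhere \]
\end{proof}

\begin{theorem}\label{th:GL}
The algebra $A_n$ is formal over $R_n$.
\end{theorem}
\begin{proof}
We begin with $n=1$, where $H_1=\kk[t]$ and $R_1=\kk[t^2]$. Take a
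minimal model as in Lemma~\ref{le:square}. For degree reasons,
$m_N(t,\dots,t)=\lambda t^2$ with $\lambda\in\bF_2$. So
$\theta(m_N)=\lambda t^2\hat e_1^N$, which is a square if $N$ is even. We
show that $\lambda=0$ if $N$ is odd.

The multiplication $A_1\otimes A_1\to A_1$ is an $E_\infty$ map. So it is
a map of $R_1$-algebras, with $R_1$ acting on the left factor. In
particular, it is a map of $A_1$-bimodules over $R_1$, with both actions
through the left factor. As such, its source is a sum of shifts of $A_1$
indexed by a basis of $H_1$. The summand indexed by $t$ gives a bimodule
endomorphism of $A_1$ taking $1$ to $t$. Hence the $R_1$-linear
Hochschild complex of the minimal model has a cocycle
$(\phi_0,\phi_1,\dots)$ with $\phi_0=t$. In arity $N-1$, the cocycle
equation is
\[ \delta\phi_{N-2}+\sum_{i=0}^{N-1}
m_N(\mathrm{id}^{\otimes i}\otimes t\otimes
\mathrm{id}^{\otimes(N-1-i)})=0. \]
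Evaluating on $(t,\dots,t)$ gives $N\lambda=0$. This completes the case
$n=1$.

For $n=2$, apply Proposition~\ref{pr:descent} to
$A_2\to A_1\otimes A_1$. The target is formal over $R_1\otimes R_1$, and
hence over $R_2$. If $h\in\kk[t_1,t_2]$ has odd degree and $h^2\in H_2$,
then $h$ is symmetric. A partition of an odd number into at most two
parts has no repeated part, so $h\in H_2$ by Lemma~\ref{le:monomial}.

For $n\ge3$, apply the same proposition to
$A_n\to A_2\otimes A_1^{\otimes(n-2)}$. If
$h\in H_2\otimes\kk[t_3,\dots,t_n]$ and $h^2\in H_n$, then again $h$ is
symmetric, and Lemma~\ref{le:monomial} gives $h\in H_n$.
\end{proof}

\section{Special linear, unitary and symplectic groups}

\begin{proof}[Proof of Theorem~\ref{th:classical}]
(i) It remains to treat $D=C^*BSL(n,q)$. The kernel $G_0$ of the class
$e_1$ consists of the matrices whose determinant is a square. Since $H_n$
is a domain, the Gysin sequence gives $H^*BG_0=H_n/(e_1)$.

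The subgroup $SL(n,q)$ has odd index in $G_0$. Under one of its Sylow
$2$-subgroups, $\bF_q^n$ has an irreducible summand, whose dimension is a
power of two. The scalars of odd order on this summand centralise the
Sylow subgroup, and represent all cosets of $SL(n,q)$ in $G_0$. So $G_0$
acts trivially on $H^*D$, and $H^*D=H_n/(e_1)$.

In particular $H^1D=H^2D=0$. By Lemma~\ref{le:E2}\,(iv), the $E_2$ map
$\kk[c_1]\to A_n\to D$ factors through $\kk$. By adjunction and
Theorem~\ref{th:GL}, we obtain a map of DG algebras
\[ H_n/(c_1)\simeq\kk\otimes^{\mathbf L}_{\kk[c_1]}A_n\to D \]
inducing the quotient map in cohomology. Since $e_1^2=c_1$, the
presentation~\eqref{eq:Quillen} gives
$H_n/(c_1)\cong\Lambda(e_1)\otimes H_n/(e_1)$. The restriction of our map
to the second factor is a quasi-isomorphism.

(ii) By Dirichlet's theorem, there is a prime $q'\equiv3\pmod4$
generating the same closed subgroup of the $2$-adic units as $-q$. By
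Broto, M{\o}ller and Oliver~\cite[Theorem~A]{BMO}, the groups $SU(n,q)$
and $SL(n,q')$ have isomorphic $2$-fusion systems. So (ii) follows
from~(i).

(iii) The ring $H^*BSp(2n,q)$ is polynomial on classes of degree $4i$
tensored with exterior on classes of degree $4i-1$, for $1\le i\le n$,
and it is detected on $SL(2,q)^n$. See \cite[Chapter~IV]{FP} or
\cite[Section~VII.6]{AM}. Since $SL(2,q)\cong SU(2,q)$, the cochains on
this subgroup are formal by (i) and (ii). Its cohomology classes of odd
degree square to zero. So Proposition~\ref{pr:descent} applies with
$R=\kk$.
\end{proof}

\section{Loops on $BG\twohat$}

\begin{corollary}\label{co:loops}
Let $q\equiv3\pmod4$ and $m=\lceil n/2\rceil$. Then as a ring,
\[ H_*\Omega BGL(n,q)\twohat=
\Lambda(\hat c_2,\hat c_4,\dots,\hat c_{2(n-m)},
\hat e_1,\dots,\hat e_m)\otimes\kk[\hat e_{m+1},\dots,\hat e_n], \]
in homological degrees $|\hat c_{2i}|=4i-1$ and $|\hat e_j|=2j-2$. For
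the special linear and unitary groups of Theorem~\ref{th:classical}, omit
$\hat e_1$. For $Sp(2n,q)$ with any odd $q$, the ring is exterior on
classes of degree $4i-1$ tensored with polynomial on classes of degree
$4i-2$, for $1\le i\le n$.

In each family, the DG algebra $C_*\Omega BG\twohat$ is independent of
$q$ up to quasi-isomorphism, as are the singularity and cosingularity
categories up to equivalence.
\end{corollary}
\begin{proof}
The algebra $C_*\Omega BG\twohat$ is the derived endomorphism algebra of
$\kk$ over $C^*BG$, see~\cite{DGI}. By formality it depends only on
$H^*BG$, and its homology is $\Ext_{H^*BG}(\kk,\kk)$.

For $j\le m$, relation~\eqref{eq:Quillen} eliminates $c_{2j-1}$,
expressing it as a decomposable element. For $j>m$, it then says that
$e_j^2$ is a sum of terms of length at least three. So $H_n$ is a
complete intersection whose relations have quadratic parts
$e_{m+1}^2,\dots,e_n^2$. The $\Ext$ algebra of a complete intersection is
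the Clifford algebra of these quadratic parts, over a polynomial ring
with one generator for each relation, see \cite{Sj} and
\cite[Chapter~1]{Be}. This gives the stated ring, and the same theorem
applies in the other cases.
\end{proof}

\chapter{The simple case}

\section{Introduction}

In this chapter we prove Theorem~\ref{th:simple}. The groups listed there
have formal cochains, by Theorem~\ref{th:classical} in cases (ii) and
(iii), and by~\cite{Be} in cases (i) and (iv). Note that factoring out a
central subgroup of odd order does not affect the cochains.

We exclude the other simple groups in turn. Their local structure is
taken from \cite{Atlas,CKS,GLS}. Usually Corollary~\ref{co:obstructing}
suffices, but we also need the following.

\begin{lemma}\label{le:CM}
Suppose that $C^*BG$ is formal.
\begin{enumerate}
\item[\rm(i)] All maximal elementary abelian $2$-subgroups of $G$ have
the same order.
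\item[\rm(ii)] If $U\le G$ is isomorphic to a Sylow $2$-subgroup of
$SL(3,2^a)$ with $a\ge2$, then $U$ is not a Sylow $2$-subgroup of
$C_G(Z(U))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Section~10.3]{DGI}, $\Ext_{C^*BG}(\kk,C^*BG)$ is one
dimensional. By formality, so is $\Ext_{H^*BG}(\kk,H^*BG)$. Thus $H^*BG$
is Gorenstein, and hence Cohen--Macaulay and equidimensional. Part~(i)
now follows from Quillen stratification~\cite{Q71}.

For (ii), suppose otherwise, and set $E=Z(U)$ and $C=C_G(E)$. By
Notbohm~\cite[Theorem~5.1]{No}, the depth of $H^*BC$ is at least that of
$H^*BG$. So $H^*BC$ is Cohen--Macaulay. The group $U$ has exactly two
maximal elementary abelian subgroups. They have rank $2a$, and meet in
$E$, which has rank $a$. Each is normal in $N_C(U)$, since it is normal
in $U$ and $|N_C(U):U|$ is odd. Since $U/E$ is abelian, Burnside's
theorem in $C/E$ shows that a subgroup conjugate into both of them lies
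in $E$. So the variety of $H^*BC$ has two components, meeting in
codimension $a\ge2$. This contradicts Hartshorne's theorem~\cite{Ha} that
a Cohen--Macaulay local ring is connected in codimension one.
\end{proof}

\section{Groups of Lie type in odd characteristic}

\begin{theorem}\label{th:Lie}
Let $\GG$ be a simple, simply connected algebraic group in odd
characteristic, with Steinberg endomorphism $F$. Let $G=\GG^F/Z$ with $Z$
central. Then $C^*BG$ is formal if and only if one of the following
holds.
\begin{enumerate}
\item[\rm(i)] $G$ is ${}^2G_2(q)$, or $PSL(2,q)$ with
$q\equiv\pm3\pmod8$.
\item[\rm(ii)] $|Z|$ is odd, and $\GG^F$ is one of the special linear,
unitary or symplectic groups in Theorem~\ref{th:classical}.
\end{enumerate}
\end{theorem}
\begin{proof}
The groups in (i) have elementary abelian Sylow $2$-subgroups, so both
conditions are sufficient. For the converse, we may suppose that $Z$ is a
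$2$-group and that $F$ defines an $\bF_q$-structure. Choose
$\epsilon=\pm1$ with $q\equiv\epsilon\pmod4$. Let $\TT$ be a maximally
split torus if $\epsilon=1$, and its twist by the longest element of the
Weyl group $W$ if $\epsilon=-1$. Then $F$ acts on the cocharacter lattice
$Y$ as $\epsilon q\sigma$ for a diagram automorphism $\sigma$. Let $\bS$
be the subtorus with cocharacter lattice $Y^\sigma$. Its $4$-torsion
subgroup $\bS[4]$ is fixed by $F$.

Suppose that $\tilde E\le\bS[4]$, and that no root is trivial on
$\tilde E$. Then $C_\GG(\tilde E)^\circ=\TT$. The component group is a
$2$-group, by \cite[Proposition~14.20]{MT} and induction on the number of
generators. So $C_{\GG^F}(\tilde E)$ is $2$-nilpotent. It is normal in
the preimage of $C_G(\tilde EZ/Z)$, and the quotient embeds in the
$2$-group $\Hom(\tilde E,Z)$. Therefore $C_G(\tilde EZ/Z)$ is
$2$-nilpotent, and it contains $\bS[4]Z/Z$.

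First suppose that we are neither in type $C_m$ with $m\ge1$, nor in type
$A$ with $\sigma\ne1$. Then no $\sigma$-orbit contains adjacent nodes, so
every root is conjugate under $W^\sigma$ to a simple root. Inspection of
the Dynkin diagrams shows that each simple root has odd pairing with the
sum of some $\sigma$-orbit of simple coroots. So no root is trivial on
$\tilde E=\bS[2]$. In particular $\bS[2]\not\le Z$, so $\bS[4]Z/Z$ has an
element of order four. Thus $\tilde EZ/Z$ is obstructing.

In the remaining cases $\GG^F$ is as in (ii). Suppose that $Z\ne1$. Then
$Z=\{\pm1\}$, the natural module has even dimension $2m$, and
\[ \bS=\{\mathrm{diag}(s_1,\dots,s_m,s_m^{-1},\dots,s_1^{-1})\}. \]
The roots restrict to $s_i^{\pm1}s_j^{\pm1}$ ($i\ne j$) and $s_i^{\pm2}$.
None is trivial on $\tilde E=\{s\in\bS\mid s^2\in Z\}$. If $m\ge2$ then
$\bS[4]/Z$ has an element of order four, so $\tilde E/Z$ is obstructing.
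If $m=1$ then $G=PSL(2,q)$, and the centraliser is dihedral of order
$q-\epsilon$. So $\tilde E/Z$ is obstructing unless $q\equiv\pm3\pmod8$.
\end{proof}

\section{Alternating and sporadic groups}

For the alternating group of degree $n\ge6$, let $E$ consist of the even
permutations in $\langle(12)(34),(56),(78),\dots\rangle$. Its centraliser
in the symmetric group is a $2$-group, except for $n=7$, when it is
$D_8\times\Sigma_3$. It contains $(1324)(56)$, so $E$ is obstructing.

\begin{lemma}\label{le:extraspecial}
Let $z\in G$ be an involution, and suppose that $Q=O_2(C_G(z))$ contains
its centraliser. If $Q$ is isomorphic to $2^s\times2^{1+2m}_+$ or
$4\circ2^{1+2m}$ with $m\ge1$, then $G$ has an obstructing subgroup.
\end{lemma}
\begin{proof}
There is an elementary abelian $E\le Q$ containing $z$ such that $C_Q(E)$
is $2^t\times D_8$, respectively $2^t\times\bZ/4$, and
$E=\Omega_1Z(C_Q(E))$. An element of odd order in $C_G(E)$ normalises
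$C_Q(E)$ and acts trivially on $C_Q(E)/E$, so it centralises $C_Q(E)$. By
Thompson's $A\times B$ lemma~\cite[Theorem~5.3.4]{Go}, it centralises $Q$,
and so is trivial.
\end{proof}

\begin{proposition}
If $G$ is sporadic, and is not $M_{11}$ or $J_1$, then $C^*BG$ is not
formal.
\end{proposition}
\begin{proof}
Lemma~\ref{le:extraspecial} applies with the following subgroups $Q$.
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c||c|c|}\hline
G&Q&G&Q\\ \hline
M_{12}&2^{1+4}_+&B&2^{1+22}_+\\
M_{24},\ He&2^{1+6}_+&M&2^{1+24}_+\\
Co_1,\ Co_2,\ HN,\ Th&2^{1+8}_+&Fi_{22}&2\times2^{1+8}_+\\
J_4,\ Fi_{24}'&2^{1+12}_+&Fi_{23}&2^2\times2^{1+8}_+\\
HS&4\circ2^{1+4}&&\\ \hline
\end{array} \]

The groups $Co_3$, $Ru$, $Suz$ and $O'N$ have elementary abelian
subgroups with centralisers
\[ 2\times M_{12},\qquad2^2\times Sz(8),\qquad2^2\times PSL(3,4),\qquad
(\bZ/4)^3 \]
respectively. The last is obstructing. For the other three, multiply by
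an obstructing subgroup of the simple factor. In $Sz(8)$ and $PSL(3,4)$,
the centre of a Sylow $2$-subgroup is one.

In $J_2$, $J_3$, $M_{22}$, $M_{23}$ and $McL$, a Sylow $2$-subgroup has
centre of order two, and has a subgroup $U$ of index two isomorphic to a
Sylow $2$-subgroup of $SL(3,4)$, see~\cite{OV}. Since $|Z(U)|=4$, the
subgroup $U$ is Sylow in $C_G(Z(U))$, and Lemma~\ref{le:CM}\,(ii)
applies.

Finally, $Ly$ has an involution centraliser $2A_{11}$. An involution of
$A_{11}$ lifts to an involution exactly when it moves eight points. A
group of order eight whose non-identity elements all have this form has
four orbits, by the orbit counting lemma. Their lengths are $8,1,1,1$,
since with lengths $4,4,2,1$ some involution would move at most six
points. Such a group exists, and lifts to an elementary abelian group of
order sixteen. A four group with orbit lengths $4,2,2,2,1$, acting with
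distinct kernels on the orbits of length two, lies in no such group. Its
preimage is therefore maximal elementary abelian of order eight, and
Lemma~\ref{le:CM}\,(i) applies.
\end{proof}

\section{Groups of Lie type in characteristic two}

\begin{proposition}
Let $q=2^a$, and let $G$ be a simple group of Lie type over $\bF_q$ or
the Tits group. If $G$ is not $PSL(2,q)$ or $PSU(3,q)$, then $C^*BG$ is
not formal.
\end{proposition}
\begin{proof}
We have already dealt with $PSL(3,2)\cong PSL(2,7)$,
$Sp(4,2)'\cong PSL(2,9)$ and $G_2(2)'\cong PSU(3,3)$. Let $U$ be a Sylow
$2$-subgroup. For $Sz(q)$ and $Sp(4,q)$ we have $C_G(Z(U))=U$, so $Z(U)$
is obstructing. For $PSL(3,q)$ use Lemma~\ref{le:CM}\,(ii).

For $PSL(n,q)$ with $n\ge4$, the stabilisers of subspaces of dimensions
one and two have self-centralising elementary abelian unipotent radicals,
of orders $q^{n-1}$ and $q^{2n-4}$. For $Sp(2n,q)$ with $n\ge3$, the same
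holds for isotropic subspaces of dimensions one and $n$, with orders
$q^{2n-1}$ and $q^{n(n+1)/2}$. So Lemma~\ref{le:CM}\,(i) applies.

In the remaining cases, let $X\le Z(U)$ be a long root subgroup of order
$q$, and $Q=O_2(C_G(X))$. For $F_4(q)$, the quotient
$C_G(X)/Q=Sp(6,q)$ acts faithfully on the elementary abelian group
$Z(Q)$, and $Q$ is non-abelian. So $Z(Q)$ is obstructing.

For ${}^2F_4(q)'$, the second centre $Z_2(Q)$ is elementary abelian, and
$Z_2(Q)/X$ is the natural module for $C_G(X)/Q=Sz(q)$. Non-trivial
elements of odd order have no non-zero fixed vectors on it. So for
$v\in Z_2(Q)\setminus X$, the centraliser of $E=\langle X,v\rangle$ is a
$2$-group of order at least $|Q|/q$. This exceeds $q^5$, the largest
order of an elementary abelian subgroup, so $E$ is obstructing.

For the other groups, squaring gives a non-degenerate quadratic form on
the $\bF_q$-space $Q/X$, and $C_G(X)/Q$ acts faithfully by isometries.

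For $PSU(n,q)$ with $n\ge4$, this space is Hermitian of dimension $n-2$
over $\bF_{q^2}$, and the action is unitary. Set $m=\lfloor n/2\rfloor$.
Let $E/X$ be the $\bF_q$-span of a hyperbolic basis of a non-degenerate
Hermitian subspace of dimension $2m-2$. It is maximal totally singular.
An involution centralising $E$ is trivial on this Hermitian subspace, and
on its complement, which has dimension at most one. So it lies in $Q$,
and hence in $E$. Thus $E$ is maximal elementary abelian of order
$q^{2m-1}$. But the $m\times m$ Hermitian matrices give an elementary
abelian subgroup of order $q^{m^2}$, so Lemma~\ref{le:CM}\,(i) applies.

There remain types $G_2$, $D$ and $E$, twisted or not. Let $Q/X$ have
dimension $2m$, and let $E/X$ be totally singular of dimension $m-1$.
Then $C_Q(E)/X$ has dimension $m+1$, so $C_Q(E)$ has an element of order
four. It suffices to arrange that $C_G(E)$ is a $2$-group.

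For $G_2(q)$, the space $Q/X$ is the tensor product of the natural module
for $C_G(X)/Q=SL(2,q)$ with its Frobenius twist. Take $E/X$ spanned by
$v\otimes w^{(2)}$ with $v,w$ a basis. This vector has trivial
stabiliser.

In types $D$ and $E$, let $g\in C_G(E)$ have odd order. Its fixed space
on $Q/X$ is non-degenerate, so has dimension at least $2m-2$. Conjugate
$g$ within the algebraic parabolic subgroup into a maximal torus, and let
$\alpha_0$ be the highest root. The eigenvalues on $Q/X$ are the
$\alpha(g)$ with $\langle\alpha,\alpha_0^\vee\rangle=1$. They equal one,
apart from at most one pair $\alpha$, $\alpha_0-\alpha$. Such a pair lies
in a subsystem of type $D_4$, where in the usual coordinates we may take
$\alpha_0=\varepsilon_1+\varepsilon_2$ and
\[ \alpha=\varepsilon_1+\varepsilon_3=(\varepsilon_2+\varepsilon_3)
+(\varepsilon_1+\varepsilon_4)-(\varepsilon_2+\varepsilon_4). \]
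So $\alpha(g)=1$ as well, and $g=1$.
\end{proof}

\section{The groups $PSU(3,2^a)$}

For these groups we use Massey products. Suppose that we are given
classes $\omega_i$ in the cohomology of a DG algebra, and a set of
triples $(i,j,l)$ of distinct indices with
$\omega_i\omega_j=\omega_j\omega_l=0$. We say that the triples are
\emph{coherently trivial} if there are representing cocycles
$\tilde\omega_i$, and cochains $\eta_{ij}$ with
$d\eta_{ij}=\tilde\omega_i\tilde\omega_j$, such that all the cocycles
\[ \eta_{ij}\tilde\omega_l+\tilde\omega_i\eta_{jl} \]
are coboundaries. This property does not depend on the representing
cocycles. It is preserved by maps of DG algebras, is invariant under
quasi-isomorphism, and always holds in a formal DG algebra.

Let $q=2^a$ and $G=PSU(3,q)$, and enlarge $\kk$ to contain $\bF_{q^2}$. A
Sylow $2$-subgroup $P$ has centre $Z\cong\bF_q$, with
$P/Z\cong\bF_{q^2}$, and squaring induces the norm map. The group
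$\bF_{q^2}^\times$ acts on $P$, by multiplication on $P/Z$ and through
the norm on $Z$. We have $N_G(P)=P\rtimes T$, where $T$ has index
$\gcd(3,q+1)$ in $\bF_{q^2}^\times$. Since distinct Sylow $2$-subgroups
intersect trivially, $H^*BG=(H^*BP)^T$.

The functions $v\mapsto v^{2^i}$ give bases of eigenvectors $x_i$
($i\in\bZ/2a$) for $H^1B(P/Z)$, and $w_i$ ($i\in\bZ/a$) for $H^1BZ$.

\begin{lemma}\label{le:coherent}
Suppose that $C^*BG$ is formal, and let
$C_T(Z)\le K\le\bF_{q^2}^\times$. Let $\omega_i$ be the classes of
$K$-invariant monomials in the $x_j$ of degree at most three. Then any
set of triples as above is coherently trivial in $C^*B(P\rtimes K)$.
\end{lemma}
\begin{proof}
By~\cite{Q71}, there is a $T$-eigenvector $z\in H^*BP$ restricting to
$w_0^{2^s}$ for some $s$. Replacing $z$ by $z^{16}$, we may suppose that
its pullback along the multiplication $Z\times P\to P$ is
$w_0^{2^s}\otimes1$, modulo terms of degree at least sixteen in the
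second factor. Its character generates the character group of $T/C_T(Z)$.
So for suitable $n_i$, the classes $z^{n_i}\omega_i$ lie in $H^*BG$, and
there the triples are coherently trivial. Now apply
\[ C^*BG\to C^*B(Z\times P)\simeq H^*BZ\otimes C^*BP\to
H^*BZ\otimes(C^*BP/C^{\ge16}BP). \]
The class $z^{n_i}\omega_i$ goes to $w_0^{2^sn_i}\otimes\omega_i$. Taking
coefficients of the appropriate powers of $w_0$ gives coherent triviality
for the $\omega_i$ in $C^*BP$, since only degrees at most eight are
involved. Finally, choose $K$-invariant cocycles and average over $K$.
\end{proof}

\begin{theorem}
For $a\ge3$, the algebra $C^*BPSU(3,2^a)$ is not formal.
\end{theorem}
\begin{proof}
Let $K\le\bF_{q^2}^\times$ have order $q+1$ if $a\ge4$, and order three
if $a=3$. Then $K$ contains $C_T(Z)$ and centralises $Z$. We contradict
the conclusion of Lemma~\ref{le:coherent}, using the spectral sequence
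for the central subgroup $Z$ of $P\rtimes K$.

We have $d_2w_i=x_ix_{i+a}$, and these elements form a regular sequence.
So
\[ E_3=S\otimes\kk[\rho_0,\dots,\rho_{a-1}],\qquad\rho_i=w_i^2, \]
where $S$ has as a basis the $K$-invariant monomials not divisible by any
$x_ix_{i+a}$. It is zero in degree one. Set $u_i=x_i^2x_{i+a+1}$. By the
Kudo transgression theorem,
\[ d_3\rho_i=r_i=u_i+u_{i+a},\qquad
d_5\rho_i^2=x_i^4x_{i+a+2}+x_{i+a}^4x_{i+2}. \]

We represent monomials by inflated cocycles. If a product of two
monomials is zero in $S$, we choose its null homotopy in the part of the
filtration corresponding to rows at most one. If the product equals
$hr_i$, we choose a null homotopy in rows at most two, representing
$h\rho_i$. The triple products then lie in rows at most two, and their
images in row two are computed by multiplying in $E_3$.

\emph{The case $a\ge4$.} The class $\omega_i$ of $u_i$ depends only on
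$i$ modulo $a$, and $u_iu_{i+1}=0$ in $S$. Consider the triples
$(i-1,i,i+1)$ for $i\in\bZ/a$, and write $\nu_i$ for the corresponding
triple products. Use the representatives $u_0,\dots,u_{a-1}$. The only
non-zero consecutive product is $u_{a-1}u_0=u_{a-1}r_0$. So in row two,
$\nu_0$ is represented by $u_{a-1}u_1\rho_0$, and the other $\nu_i$ by
zero.

Define $\lambda_i\colon E_3^{6,2}\to\kk$ to be the sum of the
coefficients of the four monomials $u_ju_l\rho_i$ with $j\equiv i-1$ and
$l\equiv i+1\pmod a$. These are non-zero because $a\ge4$. A non-zero
product $u_ju_l$ is divisible by no $u_s$ other than $u_j$ and $u_l$,
since $x_j$ and $x_l$ are its only repeated variables. Hence $\lambda_i$
vanishes on multiples of each $r_j$, and so on $d_3$-boundaries. No later
differential hits this position, because $E_3^{1,6}=0$. So $\lambda_i$ is
defined on $E_\infty^{6,2}$, and
\begin{equation}\label{eq:sum}
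\sum_{i\in\bZ/a}\lambda_i(\nu_i)=1.
\end{equation}

Any other choice of null homotopy for $\omega_i\omega_{i+1}$ differs from
ours by a cocycle $\zeta$ of degree five. Since $E_3^{1,4}=0$, its class
lies in rows at most two, and is represented there by
$\sum_jh_j\rho_j$ with $\sum_jh_jr_j=0$. This change adds
$\omega_{i-1}\zeta$ to $\nu_i$ and $\zeta\omega_{i+2}$ to $\nu_{i+1}$.
Writing $[u]h$ for the coefficient of $u$ in $h$, it
changes~\eqref{eq:sum} by
\[ \bigl([u_{i+1}]h_i+[u_{i+a}]h_{i+1}\bigr)
+\bigl([u_{i+a+1}]h_i+[u_i]h_{i+1}\bigr). \]
The two brackets are the coefficients of the non-zero monomials
$u_{i+a}u_{i+1}$ and $u_iu_{i+a+1}$ in $\sum_jh_jr_j$, so both vanish.
Thus~\eqref{eq:sum} holds for all choices, and the triples are not
coherently trivial.

\emph{The case $a=3$.} The monomials $f=x_1^3$ and $g=x_2x_3$ are
$K$-invariant. In $S$ we have $fu_4=0$ and $u_4g=r_1g$. So the Massey
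product $\langle f,u_4,g\rangle$ has an element represented by
$fg\rho_1$. Let $\lambda$ be the coefficient of this monomial in
$E_3^{5,2}$. No $u_j$ divides $fg$, and $d_3$ is injective on
$E_3^{0,6}$, so $\lambda$ is defined on $E_\infty^{5,2}$.

The indeterminacy is $fH^4+H^5g$. The elements $d_5\rho_i^2$ are
independent modulo the $r_j$, so $E_\infty^{0,4}=0$. Thus classes of
degrees four and five lie in rows at most two, and are represented there
by $\sum_jh_j\rho_j$ with $\sum_jh_jr_j=0$. Each of the non-zero
monomials $gu_4=x_2^2x_3x_4^2$ and $fu_1=x_1^5x_5$ is divisible by just
one $u_j$. So $[g]h_1=0$ in degree four, and $[f]h_1=0$ in degree five.
Hence $\lambda$ vanishes on the indeterminacy, and the Massey product
does not contain zero.
\end{proof}

The groups $PSL(2,2^a)$ and $J_1$ have elementary abelian Sylow
$2$-subgroups, so this completes the proof of Theorem~\ref{th:simple}.

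\begin{remark}
The group $PSU(3,4)$ has no obstructing subgroup and satisfies both
conclusions of Lemma~\ref{le:CM}, and neither of the Massey product
arguments applies to it. We do not know whether its cochains are formal.
\end{remark}

\end{document}
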